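\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\cGr}{\widehat{\mathrm{Gr}}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Faithful tropicalisation]{Faithful tropicalisation of Grassmannians, determinantal varieties and discriminants}
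\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Grassmannians and which varieties of matrices of bounded rank admit a continuous section of the map from the Berkovich space to the tropicalisation. In residue characteristic zero we give a combinatorial criterion for all $A$-discriminants, which solves a problem of Draisma and Postinghel. The main tool is a converse to the continuity theorems of Gubler, Rabinoff, and Werner. We also show that continuous sections are always equivariant for torus actions.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field, complete for a surjective non-Archimedean valuation $v:K\to\RR\cup\{\infty\}$, and let $k$ be its residue field. For a closed subvariety $X$ of $\AA^n$ or $\Gm^n$, the Berkovich space $X^\an$ consists of the ring valuations on $K[X]$ that extend $v$. Evaluation on the coordinates is a proper surjection $\trop:X^\an\to\Trop(X)$. We call $X$ \emph{faithful} if this map has a continuous section. We write $X^0:=X\cap\Gm^n$, so that faithfulness of $X^0$ only asks for a section over $\Trop(X)\cap\RR^n$.

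Cueto, H\"abich, and Werner proved that Grassmannians of planes are faithful \cite{CHW}. Draisma and Postinghel \cite{DP} reproved this with torus actions. They also treated linear spaces, matrices of rank at most two and, inside the torus, Cayley's hyperdeterminant, and they asked which $A$-discriminants have an equivariant section. Gubler, Rabinoff, and Werner showed that tropical multiplicity one is sufficient inside the torus \cite{GRW16}, and that it is sufficient on the boundary under an additional polyhedral condition \cite{GRW17}. Kutler applied this to hypertoric varieties and recorded the case of higher Grassmannians as open \cite{Kut}. In characteristic zero, Corey's results \cite{Cor} give multiplicity one for $\cGr(3,6)^0$ and $\cGr(3,7)^0$, where $\cGr$ denotes the affine cone in Pl\"ucker coordinates. Corey and Luber found that multiplicity one fails for $\cGr(3,8)^0$ \cite{CL}.

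All of these existence results give sufficient conditions. We prove necessary and sufficient ones.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item The cone $\cGr(d,m)$ is faithful if and only if $\min(d,m-d)\le2$ or $(d,m)=(3,6)$.
\item Let $X$ be the variety of $m\times p$-matrices of rank at most $r$, where $1\le r<\min(m,p)$. Then $X^0$ is faithful if and only if $r\le2$, and $X$ is faithful if and only if $r=1$.
\item Let $k$ have characteristic zero, and let $X$ be the dual variety of a toric variety. Then $X^0$ is faithful if and only if the cones of the longest non-splitting flags in the Gale dual meet only in the faces given by their common flats. Faithfulness of $X$ has a similar combinatorial characterisation; see Theorem~\ref{thm:disc}.
\item Let $k$ have characteristic zero, and let $X$ be dual to a Segre product of at least three projective spaces of positive dimension. If $X$ is the hypersurface of Cayley's $2\times2\times2$ hyperdeterminant, then $X$ is faithful. In all other cases not even $X^0$ is faithful.
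\end{enumerate}
Moreover, for any $X$, every continuous section is equivariant for every subtorus of $\Gm^n$ that preserves $X$.
\end{thm}

Part (2) corrects \cite[Theorem 6.1]{DP}, which asserts that the variety of matrices of rank at most two is faithful. That proof is valid inside the torus, but the statement fails on the boundary; see Remark~\ref{re:error}. Part (3) answers \cite[Problem 7.1]{DP} in residue characteristic zero, with defective configurations included. We do not treat discriminants in positive residue characteristic. In residue characteristic zero we also decide faithfulness of $\cGr(d,m)^0$ for all $(d,m)$ except $(4,8)$, which we leave open.

Parts (1) and (2) hold over every valued field. Indeed, sections restrict to subfields, and our obstructions there only use the valuations of polynomials with integer coefficients on whole fibres of $\trop$.

We need some notation. For $S\subseteq[n]$, the \emph{stratum} $X_S\subseteq\Gm^S$ is the locus in $X$ where exactly the coordinates in $S$ are non-zero. Points of $\Trop(X_S)$ are said to have \emph{support} $S$, and $\pr_S$ is the projection to $\RR^S$. For such a point $\xi$, let $\dim_\xi$ be the local dimension of $\Trop(X_S)$ at $\xi$. We fix a splitting of $v$ and use it to rescale coordinates and to define the initial degeneration $\ini_\xi X_S$. This has dimension $\dim_\xi$, its tropicalisation is the star of $\Trop(X_S)$ at $\xi$, and it is constant on the open cells of a suitable polyhedral structure \cite{MS}. The closure $\overline P$ of a polyhedron $P\subseteq\RR^{S_0}$ meets $\RR^S$ if and only if $P$ has a recession direction that is zero on $S$ and positive on $S_0\setminus S$. The intersection is then $\pr_S(P)$ \cite[Section 3]{OR}.

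Section~\ref{sec:skel} contains the general theory. Sections~\ref{sec:grass}, \ref{sec:mat}, and~\ref{sec:disc} deal with Grassmannians, matrices, and $A$-discriminants.

\section{Sections and skeletons}\label{sec:skel}

Let $w\in X^\an$ lie over a point $\xi$ of support $S$. The residues of the rescaled coordinates form a point of $\ini_\xi X_S$. Let $\red(w)$ be its Zariski closure and set $\delta(w):=\dim\red(w)$. For $J\subseteq S$ we say that $w$ is \emph{Gauss on $J$} if
\[ w\Big(\sum c_\alpha x^\alpha\Big)=\min_\alpha\,(v(c_\alpha)+\alpha\cdot\xi) \]
for all polynomials in the $x_j$, $j\in J$. This means that the corresponding residues are algebraically independent, so $\delta(w)$ is the largest size of such a $J$. Define
\[ \Sk(X):=\{w\in X^\an\mid\delta(w)=\dim_{\trop(w)}\}. \]
When the strata are equidimensional, this is the tropical skeleton of \cite{GRW17}. Every irreducible component of $\ini_\xi X_S$ equals $\red(w)$ for some $w$ \cite[Section 2]{GRW17}. If $\ini_\xi X_S$ is reduced, then it is the canonical reduction of the affinoid $\trop^{-1}(\xi)$, and this $w$ is unique \cite[Proposition 2.4.4]{Ber}. Over a point of multiplicity one there is a single point of $\Sk(X)$ \cite[Section 8]{GRW17}.

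\begin{lm}\label{lm:skel}
The fibres of $\Sk(X)\to\Trop(X)$ are finite and non-empty. If $X\subseteq\Gm^n$ is irreducible, then $\Sk(X)$ is closed, and the points that do not lie over a given finite union of polyhedra of dimension less than $\dim X$ are dense in $\Sk(X)$.
\end{lm}

\begin{proof}
Non-emptiness was noted above. Let $w\in\Sk(X)$ lie over $\xi$ and be Gauss on $J$, with $|J|=\dim_\xi$. The kernel of $w$ defines a variety of dimension at least $\dim_\xi$, which must therefore be a component of $X_S$ of that dimension. Its function field is finite over $K(x_J)$, so the Gauss valuation has finitely many extensions to it. This proves finiteness.

For irreducible $X\subseteq\Gm^n$, closedness holds because being Gauss on $J$ is a closed condition. By the approximation theorem, choose $g\in K(X)$ with $w(g)>0$ and with negative value at all other extensions of the same Gauss valuation. Take a sequence in $\RR^J$ that tends to $\pr_J(\xi)$ and avoids the projections of the given polyhedra. The Newton polygons of the minimal polynomials of $g$ and of the $x_i$ over $K(x_J)$ vary continuously with the Gauss valuation. So the Gauss valuations of our sequence eventually have extensions $w_q\in\Sk(X)$ with $w_q(g)>0$ and with $\trop(w_q)$ bounded. A cluster point of the $w_q$ extends the original Gauss valuation and is non-negative on $g$, so it is $w$.
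\end{proof}

Suppose that $\Gm^m$ acts on $X$ through a homomorphism to $\Gm^n$ with integer $n\times m$-matrix $A$. Following \cite[Section 3]{DP}, set $\mu(\tau,w)(f):=\min_\beta(w(f_\beta)+\beta\cdot\tau)$, where $\tau\in\RR^m$ and $f=\sum f_\beta$ is the weight decomposition. This is a continuous action of $\RR^m$ on $Z:=\{w\mid\mu(0,w)=w\}$, which lifts $\xi\mapsto A\tau+\xi$.

\begin{prop}\label{prop:rigid}
Let $\sigma$ be a continuous section of $\trop$.
\begin{enumerate}
\item For $\xi$ of support $S$, the tropicalisation of $\red(\sigma(\xi))$ is the whole star of $\Trop(X_S)$ at $\xi$. Hence $\sigma$ maps into $\Sk(X)$, and $\dim_\xi$ is locally constant on each stratum.
\item The section $\sigma$ maps into $Z$ and is $\RR^m$-equivariant.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bar f$ be a non-zero Laurent polynomial over $k$ that vanishes on $\red(\sigma(\xi))$. Lift it to an $f$ all of whose terms have valuation zero at $\xi$. Then $\sigma(\xi)(f)>0$. By continuity, for $\xi'\in\Trop(X_S)$ near $\xi$, the value $\sigma(\xi')(f)$ exceeds the least valuation of a term of $f$ at $\xi'$. That least valuation is then attained twice. So the star lies in the tropical hypersurface of every such $\bar f$. It therefore equals the tropicalisation of the irreducible variety $\red(\sigma(\xi))$, and in particular it is pure. This proves (1).

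The group of $t\in\Gm^m(K)$ with $v(t)=0$ is divisible, so it acts trivially on the finite fibres of $\Sk(X)$. Since $k$ is infinite, each $f_\beta$ is a linear combination of translates of $f$ under this group, with coefficients in the valuation ring. Hence $w(f_\beta)\ge w(f)$ for $w\in\Sk(X)$, which gives $\Sk(X)\subseteq Z$. On $Z$, the map $\mu(\tau,\cdot)$ is translation by any $t$ with $v(t)=\tau$, so it preserves $\Sk(X)$. Thus $\tau\mapsto\mu(-\tau,\sigma(A\tau+\xi))$ is a continuous map from $\RR^m$ to a finite fibre, and hence constant.
\end{proof}

Call a polyhedron $P$ in the tropicalisation of a stratum \emph{full} if $\dim P=\dim_\xi$ for all $\xi\in P$. Call it \emph{well placed} if $\dim\pr_S(P)=\dim_\xi$ for all $\xi\in\overline P$, where $S$ is the support of $\xi$. The inequality $\le$ is automatic. This is the polyhedral condition of \cite{GRW17}, and part (2) below is a variant of the continuity theorem there. The new content is necessity.

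\begin{thm}\label{thm:crit}
\begin{enumerate}
\item If $X$ is faithful, then every full polyhedron is well placed.
\item Suppose that $\Sk(X)\to\Trop(X)$ is injective and that the closures of finitely many well-placed polyhedra cover $\Trop(X)$. Then $\trop$ has exactly one continuous section.
\item Suppose that all strata are equidimensional and have multiplicity one on their maximal cells. Then $X$ is faithful if and only if the multiplicity is one everywhere and all maximal cells are well placed.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\sigma$ be a continuous section and let $P\subseteq\RR^{S_0}$ be full. After subdividing, we may assume that the initial degeneration is constant on the relative interior $P^\circ$. Its tropicalisation is then the linear space parallel to $P$. Let $\nu$ be a recession direction that is zero on $S$ and positive on $S_0\setminus S$. Pick $\xi\in P^\circ$. Then $\xi+t\nu$ tends to $\xi':=\pr_S(\xi)$ as $t\to\infty$.

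Let $u\in\ZZ^S$ be constant as a function on $P$, and let $z=cx^u$ have valuation zero on $P$. The residue of $z$ takes finitely many values on the initial degeneration. Let $g\in K[z]$ be monic, with roots that lift these values. Then $w(g)>0$ for all $w$ over $P^\circ$.

By tropicalising the graph of $g$ we see that the minimum of $w(g)$ over the fibre at $\xi+t\nu$ is a piecewise affine function of $t\ge0$ with finitely many pieces, possibly infinite. It is positive, so it stays away from zero as $t\to\infty$. Hence $\sigma(\xi')(g)>0$, and the same holds at all nearby points of $\Trop(X_S)$. As the roots of $g$ are units, $z$ has valuation zero at these points.

Thus every such $u$ is constant on $\Trop(X_S)$ near $\xi'$, and so $\dim_{\xi'}\le\dim\pr_S(P)$. By Proposition~\ref{prop:rigid}(1), the local dimension is constant on $\pr_S(P)$.

(2) Let $\sigma$ be the inverse of $\Sk(X)\to\Trop(X)$. By Proposition~\ref{prop:rigid} it is the only candidate. Let $P$ be well placed, and let $U\subseteq P$ be the dense set where the star is the linear space parallel to $P$. For $\xi\in U$, this linear space is the tropicalisation of $\red(\sigma(\xi))$. So $\sigma(\xi)$ is Gauss on every $J$ with $\dim\pr_J(P)=|J|$.

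Let $\Gamma$ be the closure of $\sigma(U)$. By properness it maps onto $\overline P$. If $w\in\Gamma$ lies over a point of support $S$, choose such a $J$ inside $S$ with $|J|=\dim\pr_S(P)$. Then $w$ is Gauss on $J$, so $w\in\Sk(X)$. Therefore $\Gamma\to\overline P$ is a proper bijection with inverse $\sigma$. So $\sigma$ is continuous on each member of a finite closed cover.

(3) Sufficiency follows from (2). Conversely, the tropical cycle of $\ini_\xi X_S$ is the star with all weights one, and it is the sum of the cycles of the components, counted with multiplicity. By Proposition~\ref{prop:rigid}, one component already covers the star. So it is the only component and it has multiplicity one. The other condition is (1).
\end{proof}

We will often use that a continuous section for $X$ restricts to one for each stratum and for the intersection of $X$ with each coordinate subspace. Also, multiplying $X$ by a torus or an affine space does not affect faithfulness: one direction follows by projecting, and the other by taking Gauss extensions.

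\section{Grassmannians}\label{sec:grass}

In this section $X=\cGr(d,m)$. Its non-zero points are represented by vectors $a_1,\ldots,a_m$ spanning $K^d$, with coordinates $p_I=\det(a_I)$. Its non-zero strata $X_M$ are indexed by matroids $M$. Duality identifies $\cGr(d,m)$ with $\cGr(m-d,m)$ up to signs.

Forgetting a vector $a_e$ gives a map $X\to X':=\cGr(d,m-1)$. Its fibre over $x\ne0$ is the $d$-dimensional linear space
\[ L_x=\{(\det(a_I,t))_{|I|=d-1}\mid t\in K^d\}. \]
Suppose that $d\le2$ or $(d,m)=(3,6)$. Then
\begin{equation}\label{eq:mono}
\text{each Pl\"ucker coordinate of $L_x$ is zero or, up to sign, a monomial in $x$.}
\end{equation}
For $d\le2$ this is clear. For $(3,6)$, among any three pairs taken from five indices there are two that meet, and
\[ \det(a_i\times a_j,\ a_i\times a_h,\ a_l\times a_q)=\pm p_{ijh}\,p_{ilq}. \]
Building up six lines in the plane one at a time is also the basis of Schock's study of the open stratum \cite{Sch}.

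\begin{proof}[Proof of Theorem~\ref{thm:main}(1), existence]
For $\min(d,m-d)\le2$ and for $(3,6)$ we prove two claims by induction on $m$.
\begin{enumerate}
\item[(i)] The non-empty strata are irreducible, and $\Sk(X)\to\Trop(X)$ is injective.
\item[(ii)] Every polyhedron $P\subseteq\Trop(X^0)$ of dimension $\dim X$ is well placed.
\end{enumerate}
Since $\Trop(X^0)$ is dense in $\Trop(X)$, Theorem~\ref{thm:crit}(2) then applies. The cases $d=0,m$ and the zero stratum are trivial. By duality we may assume \eqref{eq:mono}, and the induction hypothesis applies to $X'$.

For (i), choose an element $e$ that is not a coloop of $M$. By \eqref{eq:mono}, the matroid of $L_x$ is constant on $X'_{M\setminus e}$. So $X_M$ is open in a vector bundle over $X'_{M\setminus e}$, of rank $s$ say, whose fibre is cut out of $L_x$ by the coordinates that vanish on $X_M$. In particular $X_M$ is irreducible. Up to signs and a common factor, the Pl\"ucker coordinates $D_J$ of this fibre are among those of $L_x$, so we may take them to be monomials or zero.

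Let $w\in\Sk(X)$ lie over $\xi\in\Trop(X_M)$, and let $w'$ be its image in $X'^\an$. Write $\ell_i$ for the fibre coordinates that do not vanish on $X_M$. Choose $J$ with $D_J\ne0$ that maximises $\sum_{j\in J}w(\ell_j)-w(D_J)$. This choice depends only on $\xi$. In Cramer's rule
\[ \ell_i=\sum_{j\in J}\pm\frac{D_{J-j+i}}{D_J}\,\ell_j, \]
every term has valuation at least $w(\ell_i)$. So the residues of all rescaled coordinates lie in the field generated by those of the base coordinates and of the $\ell_j$, $j\in J$. Hence $\delta(w)\le\delta(w')+s$.

It follows that $w'\in\Sk(X')$, so $w'$ is determined by $\xi$. The residue field of $w'$ is algebraic over the residues of the base coordinates, so the residues of the $\ell_j$ are algebraically independent over it. Thus $w$ is the Gauss extension of $w'$ in the $\ell_j$, and it is determined by $\xi$.

For (ii), suppose that $\overline P$ meets $\Trop(X_M)$. We must show that $\dim\pr_M(P)\ge\dim X_M$. First let $M$ have an element $e$ that is a loop or is parallel to another element. By \eqref{eq:mono}, each fibre of $\Trop(X^0)\to\Trop(X'^0)$ lies in a single tropical linear space of dimension $d$. So the image of $P$ has dimension $\dim X'$, and by induction
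\[ \dim\pr_{M\setminus e}(P)=\dim X'_{M\setminus e}. \]
If $e$ is a loop, we are done. Otherwise $\dim X_M=\dim X'_{M\setminus e}+1$. The direction that scales $a_e$ is parallel to $P$, and it is killed by $\pr_{M\setminus e}$ but not by $\pr_M$. This supplies the missing dimension.

For $d\le2$, the only remaining $M$ is uniform, and there is nothing to prove. For $(3,6)$ we may assume by duality that both $M$ and its dual are simple. Then $M$ has no four collinear points. So its non-bases are three-point lines, say $q$ of them, and each point lies on at most two. Insert the points one at a time. Each point must lie on at most two lines spanned by earlier points, and these lines are distinct. So the $q$ conditions are independent, and $\dim X_M\le10-q$. As $\pr_M$ forgets only $q$ coordinates, $\dim\pr_M(P)\ge10-q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1), non-existence]
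Up to duality, every remaining cone meets a coordinate subspace in $\cGr(3,7)$, so we need only treat that case. The polynomial
\[ f:=p_{124}p_{356}-p_{123}p_{456} \]
vanishes when the lines $12$, $34$, $56$ are concurrent. Choose integral vectors $a_1,\ldots,a_6$ whose reductions are in linearly general position, such that these three lines pass through a point $a_7\ne0$. Scale $a_7$ by an element of valuation $t$, and let $\xi^{(t)}$ be the resulting point of $\Trop(X)$. Every $w$ over $\xi^{(t)}$ has $w(f)=\infty$.

As $t\to\infty$, these points tend to the point $\xi$ that is $0$ on the triples in $[6]$ and $\infty$ elsewhere. But $\xi$ is also the limit, for $\epsilon\downarrow0$, of the points of $\Trop(X)$ obtained from $\xi$ by raising $\xi_{123}$ to $\epsilon$. Every $w$ over one of these has $w(f)=0$. So no section is continuous at $\xi$.
\end{proof}

This obstruction lives on the boundary. Inside the torus a different one appears, two steps later.

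\begin{thm}\label{thm:open}
Let $k$ have characteristic zero, let $3\le d\le m-3$, and let $(d,m)\ne(4,8)$. Then $\cGr(d,m)^0$ is faithful if and only if $m\le8$.
\end{thm}

\begin{proof}
Adjoining a general integral combination of the $a_i$ gives the continuous section $\xi_{I\cup\{m+1\}}:=\min_{j\notin I}\xi_{I\cup\{j\}}$ of the tropical map that forgets the last vector. So faithfulness passes from $(d,m+1)$ to $(d,m)$. By duality it suffices to consider $(3,8)$, $(3,9)$, and $(4,9)$.

We use the M\"obius--Kantor matroid, formed by the eight non-zero points of the affine plane $\mathbb F_3^2$. In characteristic zero it has exactly two realisations up to projective equivalence. They are defined over $\mathbb Q(\sqrt{-3})$, and they are exchanged by the automorphism $g:(x,y)\mapsto(x,-y)$.

For $(3,8)$, Corey and Luber \cite[Section 1]{CL} prove that all initial degenerations are smooth, and that they are irreducible except over the relative interiors of the cones of the labelled M\"obius--Kantor matroids. There they have two components. These cones are maximal, since the eight collinearities can be relaxed independently. So over each of them the two components are fixed cosets of one torus, told apart by the residue of a monomial. For each such cone, delete from $\Sk(X^0)$ the points over its relative interior that reduce to one chosen component. We have deleted an open set, and the rest maps properly and bijectively to $\Trop(X^0)$. So $X^0$ is faithful.

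For $(3,9)$, let $M$ be the M\"obius--Kantor matroid. For $(4,9)$, let $M$ be its $\Delta$--$Y$ exchange along the $g$-stable line $x=1$. This exchange induces a natural bijection on projective classes of realisations \cite[Section 3]{OSV}. In both cases, $M$ has rank $d$, eight elements, and two classes of realisations that are exchanged by $g$. Realise $M$ by $h_1,\ldots,h_8\in\Qb^d\subseteq K^d$, and add a general $h_9\in\Qb^d$.

Consider the $9$-tuples with entries in $\{h_1,\ldots,h_9\}$ in which each of $h_1,\ldots,h_8$ occurs. The corank function of such a tuple is a point $\xi\in\Trop(X^0)$, as one sees by adding a general perturbation of valuation one. Suppose that $\sigma$ is a continuous section. The reduction of $\sigma(\xi)$ realises the matroid of the tuple. Call the tuple \emph{matched} if, on eight positions carrying $h_1,\ldots,h_8$, this realisation is equivalent to the tuple itself. The choice of positions does not matter, since equal entries give parallel vectors.

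A \emph{move} changes one entry while the other eight positions carry $h_1,\ldots,h_8$. Perturb those eight entries in the same way before and after the move. The two lifts then lie in one fibre $L_x\cap X^0$, whose tropicalisation is path-connected. Along a path in it, the reduction of $\sigma$ realises $M$ on the eight fixed positions. The class of that realisation is detected by the residue of a Laurent monomial in the Pl\"ucker coordinates, so it is constant along the path. Thus moves preserve being matched or unmatched.

On positions $i,j,9$, the moves
\[ (h_i,h_j,h_9)\to(h_i,h_j,h_i)\to(h_j,h_j,h_i)\to(h_j,h_i,h_i)\to(h_j,h_i,h_9) \]
perform a transposition. So moves connect $(h_1,\ldots,h_8,h_9)$ to $(h_{g(1)},\ldots,h_{g(8)},h_9)$. These tuples have the same $\xi$ but inequivalent first eight entries. Hence exactly one of them is matched, a contradiction.
\end{proof}

\section{Matrices of bounded rank}\label{sec:mat}

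Let $X\subseteq\AA^{m\times p}$ consist of the matrices of rank at most $r$, where $1\le r<\min(m,p)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For $r=1$, the ring $K[X]$ is a semigroup algebra. Taking the least valuation of a term in its monomial basis gives a continuous section.

For $r=2$, a continuous section over $\Trop(X^0)$ is constructed in \cite[Section 6]{DP}. To see that $X$ is not faithful, we may intersect with a coordinate subspace and assume that $m=p=3$. Consider
\[ \xi^{(t)}=\begin{bmatrix}0&0&t\\0&0&t+1\\0&0&t+1\end{bmatrix}\in\Trop(X),\qquad f:=x_{21}x_{32}-x_{22}x_{31}. \]
Expanding the determinant along the last column shows that $w(f)\ge1$ for every $w$ over $\xi^{(t)}$. Let $\xi$ be the limit for $t\to\infty$. Raising $\xi_{21}$ to a small $\epsilon>0$ gives points of $\Trop(X)$ over which $w(f)=0$. So no section is continuous at $\xi$.

Let $r\ge3$, and first assume that $m=p=r+1$. Let $\xi$ be $0$ on the diagonal and on the blocks $\{1,2\}^2$ and $\{3,4\}^2$, and $1$ elsewhere. Let $f_1,f_2$ be the determinants of these two blocks. Then
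\[ \det=f_1f_2\,x_{55}\cdots x_{mm}+(\text{terms of valuation at least $1$ at $\xi$}), \]
so $w(f_1)+w(f_2)\ge1$ for every $w$ over $\xi$. Raising $\xi_{11}$ slightly keeps the matrix tropically singular and forces $w(f_1)=0$. Raising $\xi_{33}$ instead forces $w(f_2)=0$. So a continuous section would have $\sigma(\xi)(f_1)=\sigma(\xi)(f_2)=0$, which is impossible. For larger $m$ and $p$, duplicate rows and columns of these tropical matrices and use the same argument.
\end{proof}

\begin{re}\label{re:error}
The proof of continuity at the boundary in \cite[Theorem 6.1]{DP} needs a compatible spanning tree of $K_{m,p}$ that induces a tree on the rows and columns that stay finite. For $\xi^{(t)}$ above, every compatible tree joins the last column to both row $2$ and row $3$, so no such tree exists. The mechanism is like that of the discontinuity found in \cite[Section 8]{GRW17}.

Inside the torus, Proposition~\ref{prop:rigid} shows that the section of \cite{DP} is equivariant for both row and column scaling, which was left open there. The case $r=3$ confirms the suspicion in \cite[Remark 4.3]{DP} that the $4\times4$ determinant has no continuous section.
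\end{re}

\section{$A$-discriminants}\label{sec:disc}

From now on $k$ has characteristic zero. Let $A$ be an integer $n\times m$-matrix, and let $Y\subseteq\AA^n$ be the annihilator of its column space, of dimension $r$. The dual variety $X$ of the toric variety of $A$ is the closure of $\Gm^m\cdot Y$. Let $T$ be the quotient of $\Gm^n$ by the image of $\Gm^m$, let $h:Y^0\to T$ be the quotient map, and let $H=H(B)$ be the closure of its image. After a monomial change of coordinates, $X^0$ is the product of $H$ and a torus.

Let $\pi:\RR^n\to\RR^n/A\RR^m$ be the projection. The \emph{Gale dual} $B$ consists of the images $b_i$ of the standard basis vectors. We regard $Y$ as the dual of the Lie algebra of $T$, with $y_i=y(b_i)$. We assume that no $b_i$ is zero, since otherwise $x_i$ vanishes on $X$ and can be deleted. We also assume that $A$ is homogeneous, that is, $\sum b_i=0$; Remark~\ref{re:inhom} removes this assumption.

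For $F\subseteq[n]$, let $\langle F\rangle$ be the span of the $b_i$ with $i\in F$, let $\rk F$ be its dimension, and let $T_F\subseteq T$ be the corresponding subtorus. Write $e_F\in\RR^n$ for the indicator vector and put $b_F:=\pi(e_F)$. For a flat $E$ of the matroid of $B$, the contraction $B/E$ is the Gale dual of the rows of $A$ outside $E$. Let $H_E\subseteq T$ be the preimage of $H(B/E)\subseteq T/T_E$.

Following Curran and Cattani \cite{CC}, a chain of flats $\emptyset=F_0\subset F_1\subset\cdots\subset F_l$ is \emph{non-splitting} if $\rk F_j=j$ and $b_{F_j}\notin\langle F_{j-1}\rangle$ for all $j\ge1$. Let $\lambda=\lambda(B)$ be the largest length of such a chain. By a \emph{flag} we mean a non-splitting chain of length $\lambda$. For a flag $F$, let $Q_F$ be the cone spanned by $e_{F_1},\ldots,e_{F_\lambda}$. Then $\pi$ is injective on $Q_F$, and $C_F:=\pi(Q_F)$ spans $\langle F_\lambda\rangle$.

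The union $W$ of the $Q_F$ is a subfan of the Bergman fan $\Trop(Y^0)$. We call $B$ \emph{untangled} if $\pi$ is injective on $W$. Equivalently, any two cones $C_F$ meet exactly in the cone spanned by the $b_G$ for their common flats $G$. The empty configuration is untangled.

For $R\subseteq[n]$ and $p\in\pi(W)$ we define
\begin{align*}
D_R&:=\Big\{\sum_{i\in R}t_ib_i\ \Big|\ \text{all }t_i>0\Big\},\\
E(R,p)&:=\{i\mid b_i\in\langle F_\lambda\cup R\rangle\text{ for all flags $F$ with }p\in C_F\}.
\end{align*}

\begin{thm}\label{thm:disc}
\begin{enumerate}
\item The variety $X^0$ is faithful if and only if $B$ is untangled. In that case the continuous section is unique, and all initial degenerations of $X^0$ are irreducible.
\item The variety $X$ is faithful if and only if $B$ is untangled and, for every $R\subseteq[n]$ such that $D_R$ meets $\pi(W)$, the following hold:
\begin{enumerate}
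\item the number $\rk(F_\lambda\cup R)$ is the same for all flags $F$ such that $C_F$ meets $D_R$;
\item the flat $E=E(R,p)$ is the same for all $p\in D_R\cap\pi(W)$, and $B/E$ is untangled.
\end{enumerate}
\end{enumerate}
\end{thm}

By Proposition~\ref{prop:rigid}, these sections map into $Z$ and are equivariant, as \cite[Problem 7.1]{DP} requires. The first part of the next lemma is Kapranov's relation between $h$ and the logarithmic Gauss map \cite{Kap}; see also \cite{Huh}. For a smooth point $z\in H$, let $N_z\subseteq Y$ be the conormal space, translated to the identity of $T$.

\begin{lm}\label{lm:conormal}
\begin{enumerate}
\item The graph of $h$ and the conormal bundle of $H$ share a dense open subset of both. The spans of the maximal cones of $\Trop(H)$ have intersection zero.
\item For $R\subseteq[n]$, the closure of $T_R\cdot H$ equals $H_E$ for some flat $E\supseteq R$.
\end{enumerate}
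\end{lm}

\begin{proof}
The derivative of $h$ at $y$ sends $y'\in Y$ to $\sum(y'_i/y_i)b_i$. The form $y$ kills this vector, because $\sum y_i'=0$. By generic smoothness, $y\in N_{h(y)}$ for general $y$. The graph and the conormal bundle are both irreducible of dimension $r$, which gives the first claim.

Suppose that the spans of all maximal cones contain a non-zero rational vector. Dividing by the corresponding one-dimensional torus lowers the dimension of $\Trop(H)$, so that torus preserves $H$. Then all $N_z$ lie in one hyperplane, whereas we have just seen that their union is dense in $Y$.

For (2), let $U$ be the closure of $T_R\cdot H$. At a general $z\in H$, the conormal space of $U$ is $N'_z=\{y\in N_z\mid y_i=0\text{ for }i\in R\}$. Let $E$ be the flat of all $i$ such that $y_i$ vanishes on $N'_z$ for general $z$. Then $T_E$ is tangent to $U$ at general points, so it preserves $U$.

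Take general $y'\in N'_z$ and $y\in N_z$. By (1), $h(y'+\epsilon y)=z$ for general $\epsilon$. Modulo $T_E$, the map $h$ involves only the coordinates outside $E$, so we may put $\epsilon=0$. This shows that the conormal bundle of $U/T_E$ lies generically in the graph of the map $h$ for $B/E$. Both have dimension $r-\rk E$, so $U/T_E=H(B/E)$.
\end{proof}

The equality $\Trop(H)=\pi(\Trop(Y^0))$ is due to Dickenstein, Feichtner, and Sturmfels \cite{DFS}, and $\dim H=\lambda$ is proved in \cite{CD}. The next lemma lifts this description to the skeleton. Let $\sigma_Y$ be the section for the linear space $Y$ from \cite[Theorem 2.1]{DP}. Its image over $\Trop(Y^0)$ is $\Sk(Y^0)$.

\begin{lm}\label{lm:eta}
We have $\dim H=\lambda$ and $\Trop(H)=\pi(W)$. There is a continuous map $\eta:\Sk(H)\to W$ such that $h(\sigma_Y(\eta(w)))=w$ for all $w$. In particular, $\eta$ is injective and $\pi\circ\eta=\trop$.
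\end{lm}

\begin{proof}
Put $e:=\dim H$. Since $C_F\subseteq\Trop(H)$, we have $e\ge\lambda$. Let $D_J\in K(H)$, for $|J|=r-e$, be the Pl\"ucker coordinates of the generic conormal space. A point $w\in\Sk(H)$ is a valuation on $K(H)$. Define
\[ \eta(w)_i:=\min_{J\ni i}w(D_J)-\min_Jw(D_J). \]
This is non-negative and continuous in $w$, and it is finite because the generic conormal space meets $Y^0$.

Fix $J$ with $w(D_J)$ minimal. By Lemma~\ref{lm:conormal}(1), $K(Y)=K(H)(y_j\mid j\in J)$. Let $\tilde w$ be the Gauss extension of $w$ with $\tilde w(y_j)=0$ for $j\in J$. By Cramer's rule, $\tilde w(y_i)=\eta(w)_i$ for all $i$.

The field generated by the residues of the rescaled $y_i$ contains the residues of the rescaled characters of $T$, which have transcendence degree $e$. It also contains the $r-e$ residues of the $y_j$, which are algebraically independent over those. So $\delta(\tilde w)=r$ and $\tilde w=\sigma_Y(\eta(w))$.

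It remains to locate $\eta(w)$. It is a positive combination of the vectors $e_{G'}$ for a chain of non-empty flats $G'$, whose union is $G:=\{i\mid\eta(w)_i>0\}$. The $b_j$ with $j\in J$ are linearly independent modulo $\langle G\rangle$. Indeed, a rational relation would equate a non-zero rational combination of these $y_j$, which has valuation zero, with an element of positive valuation. Hence $\rk G\le e$.

By Lemma~\ref{lm:skel}, for a dense set of $w$ the vectors $b_{G'}$ of the chain span a space of dimension at least $e$. For such $w$ the chain consists of $e$ flats, of ranks $1,\ldots,e$, and it is non-splitting. So $e=\lambda$ and $\eta(w)\in W$. As $W$ is closed, this holds for all $w$, and $\Trop(H)=\pi(W)$ follows.
\end{proof}

For $\zeta\in W$, let $G(\zeta):=\{i\mid\zeta_i>0\}$. Suppose that $\zeta\in Q_F$, so that $G(\zeta)=F_j$ for some $j$. The flags that begin with $F_1,\ldots,F_j$ correspond to the flags of $B/F_j$; in particular $\lambda(B/F_j)=\lambda-j$. Applying Lemmas~\ref{lm:conormal}(1) and~\ref{lm:eta} to $B/F_j$, we obtain
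\begin{equation}\label{eq:cap}
\langle G(\zeta)\rangle=\bigcap_{F':\ \zeta\in Q_{F'}}\langle F'_\lambda\rangle .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:disc}(1)]
We may replace $X^0$ by $H$. If $B$ is untangled, then by Lemma~\ref{lm:eta} the proper surjection $\Sk(H)\to\Trop(H)$ is injective. Its inverse is the unique continuous section. Every component of $\ini_pH$ is the reduction of a point of $\Sk(H)$ over $p$, so there is only one component.

Conversely, let $\sigma$ be a continuous section. Then $s:=\eta\circ\sigma$ is a continuous section of $W\to\pi(W)$. We claim that
\begin{equation}\label{eq:top}
G(s(\pi\zeta))\subseteq G(\zeta)\quad\text{for all }\zeta\in W.
\end{equation}
Let $\zeta\in Q_F$. By continuity of $s$, a neighbourhood of $\pi\zeta$ in $C_F$ is covered by the cones $C_{F'}$ with $s(\pi\zeta)\in Q_{F'}$. One of these has the same span as $C_F$, so $G(s(\pi\zeta))\subseteq F'_\lambda=F_\lambda$. Intersecting over all $F$ and using \eqref{eq:cap} proves the claim.

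Fix a flag $F$, and let $Q_j$ be the cone spanned by $e_{F_1},\ldots,e_{F_j}$. We show by induction on $j$ that $s\circ\pi$ is the identity on $Q_j$. For $j=0$ this is \eqref{eq:top}. For $j>0$, let $Q'\subseteq Q_j$ be the dense convex set where the coefficients of $e_{F_1},\ldots,e_{F_{j-1}}$ are positive. The fixed points of $s\circ\pi$ form a closed subset of $Q'$, which is non-empty by induction.

This subset is also open. If $\zeta\in Q'$ is close to a fixed point, then so is $s(\pi\zeta)$. Hence the chain of flats of $s(\pi\zeta)$ includes $F_1,\ldots,F_{j-1}$. By \eqref{eq:top}, all members of that chain lie in $F_j$. So $s(\pi\zeta)\in Q_j$, and $\pi$ is injective on $Q_j$, whence $s(\pi\zeta)=\zeta$.

Thus $s\circ\pi$ is the identity on $Q'$, hence on $Q_j$, and finally on $W$. So $B$ is untangled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}(2)]
By (1) we may assume that $B$ is untangled. The polyhedra $P_F:=\pi^{-1}(C_F)$ are full, and their closures cover $\Trop(X)$. Let $R\subseteq[n]$ have complement $S$. The closure of $P_F$ meets $\RR^S$ if and only if $C_F$ meets $D_R$. In that case it contains the origin $o$ of $\RR^S$, and $\dim\pr_S(P_F)$ equals $\rk(F_\lambda\cup R)$ plus a constant that depends only on $R$. So (a) is necessary by Theorem~\ref{thm:crit}(1). We assume it from now on, and we describe the stratum $X_S$.

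Let $p=\pi\zeta$ with $\zeta\in W$, and put $G=G(\zeta)$. The irreducible variety $\ini_pH$ is the reduction of $h(\sigma_Y(\zeta))$. The reduction of $y$ at $\sigma_Y(\zeta)$ vanishes exactly on $G$, so $\ini_pH\subseteq H_G$. Both have dimension $\lambda$, so they are equal as varieties. Here and below we use that all these varieties are defined over $\Qb$.

Suppose also that $p=\pi\nu\in D_R$, where $\nu$ is positive on $R$ and zero on $S$. Let $X_{S,p}$ be the closure of the projection of $\ini_\nu X^0$ to $\Gm^S$. By Lemma~\ref{lm:conormal}(2) for $B/G$, it is the preimage in $\Gm^S$ of $H(B/E)$ for some flat $E\supseteq G\cup R$.

The tropicalisation of $X_{S,p}$ is the projection of the star at $\nu$. By (a), all maximal cones of that star have projections of the same dimension. So $\dim X_{S,p}=\dim\pr_S(P_F)$ for every $F$ such that $C_F$ meets $D_R$. By Lemma~\ref{lm:conormal}(1), $\langle E\rangle$ is the intersection of the spaces $\langle F_\lambda\cup R\rangle$ with $p\in C_F$. Thus $E=E(R,p)$, and $X_{S,p}$ and $E(R,p)$ determine each other.

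We have $X_S=\bigcup_pX_{S,p}$. Indeed, if an element of $I(X)$ with coefficients in $\Qb$ has non-zero restriction to $\AA^S$, then that restriction is its $\nu$-initial form. This gives $\supseteq$. Conversely, each $\Qb$-point of $X_S$ is the limit of an arc in $X^0$. The orders of the arc give a vector $\nu$, and its leading coefficients give a point of $\ini_\nu X^0$ that projects to the given point.

If (b) holds, then each non-empty $X_S$ is the product of a torus and $H(B/E)$, with $B/E$ untangled. So $\Sk(X)\to\Trop(X)$ is injective. The $P_F$ are well placed, and Theorem~\ref{thm:crit}(2) shows that $X$ is faithful.

Conversely, let $\sigma$ be a continuous section, and let $f\in\Qb[x_S]$ vanish on $X_{S,p}$. Some power of $f$ is the $\nu$-initial form of an element of $I(X^0)$ with coefficients in $\Qb$. Hence $\sigma(t\nu)(f)\to\infty$ as $t\to\infty$, and so $\sigma(o)(f)=\infty$. Thus $\sigma(o)\in X_{S,p}^\an$ for every $p$. By Proposition~\ref{prop:rigid}, $\delta(\sigma(o))=\dim X_{S,p}$, so the kernel of $\sigma(o)$ is the ideal of $X_{S,p}$. Therefore $X_{S,p}$, and with it $E$, is independent of $p$. Finally, the stratum $X_S$ is faithful, so $B/E$ is untangled by (1).
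\end{proof}

\begin{re}\label{re:inhom}
If $A$ is not homogeneous, adjoin $b_0:=-\sum b_i$ to $B$. Scaling $y$ shows that $H$ is the closure of $T_{\{0\}}\cdot H(B\cup\{b_0\})$. By Lemma~\ref{lm:conormal}(2), $X$ is then the product of an affine space and the dual variety of a homogeneous configuration. So Theorem~\ref{thm:disc} covers this case too.
\end{re}

We end with hyperdeterminants. For Cayley's, the argument below replaces the linear programming in \cite[Section 7]{DP} and extends the section to the boundary.

\begin{proof}[Proof of Theorem~\ref{thm:main}(4), existence]
Index the coordinates by $(x,y,z)\in\{\pm1\}^3$. The Gale dual consists of the vectors $(yz,xz,xy,xyz)$. These are the vertices $(t_i,\pm1)$ of a prism over a tetrahedron $t_1,\ldots,t_4$ with $\sum t_i=0$. The flats of rank one and two are the singletons and the pairs. The flats of rank three are the eight triangles and six squares of the prism, and the six sets
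\[ \{(t_i,1),(t_j,1),(t_h,-1),(t_l,-1)\},\qquad\{i,j,h,l\}=[4]. \]
The latter have sum zero, so they lie in no non-splitting chain. The sum over a square lies in the span of each diagonal but of no edge.

So the flags are exactly the chains consisting of a vertex, an edge, and a two-dimensional face. The $C_F$ are the cones over the barycentric subdivision of the two-skeleton of the prism. The origin is interior to the prism, so $B$ is untangled.

If $R$ lies in no two-dimensional face, then $\rk(F_3\cup R)=4$ for all flags and $E(R,p)=[8]$. Otherwise, let $E$ be the smallest face containing $R$, possibly empty. Then $D_R$ lies in the relative interior of the cone over $E$. Every $C_F$ that meets $D_R$ has $F_3\supseteq E$, so $\rk(F_3\cup R)=3$, and $E(R,p)=E$ by \eqref{eq:cap}.

Finally, $B/E$ is untangled. Indeed, $E=F_j$ for some flag $F$. Two points of the fan $W$ of $B/E$ with the same image would lift, after adding suitable large multiples of $e_{F_1},\ldots,e_{F_j}$, to two points of $W$ with the same image. So Theorem~\ref{thm:disc}(2) applies.
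\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4), non-existence]
We start with a general observation. Let $\zeta\in\RR^n_{\ge0}$ be positive exactly on $R$. Suppose that the rows of $A$ outside $R$ have the same rank as $A$, do not form a pyramid, and have a dual variety of the same codimension $r-\lambda$ as $X$. The first two conditions say that $R$ is an independent flat, and the third says that $\lambda(B/R)=\lambda-|R|$. So every ordering of $R$ gives a non-splitting chain that extends to a flag, and hence $\zeta\in W$.

For an irreducible projective variety $V$, put $\kappa(V):=\dim V+\codim V^\vee-1$, with the convention $\kappa(\PP^a)=2a$. Passing to a cone over $V$ raises $\kappa$ by two. The product theorem of Weyman and Zelevinsky \cite[Chapter 1, Theorem 5.5]{GKZ} states that
\[ \kappa(V_1\times V_2)=\max\{\dim V_1+\dim V_2,\ \kappa(V_1),\ \kappa(V_2)\}. \]

Write the Segre product as $V=\PP^a\times\PP^b\times V'$, where $a\le b$ are the two smallest dimensions of factors. Let $c$ be the largest dimension of a factor of $V'$, and let $N=\dim V$. Then $\kappa(V)=\max(N,2c)$.

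Let $i\in\{0,\ldots,a\}$ and $j\in\{0,\ldots,b\}$ be the first two indices of a coordinate. Let $\psi\in A\RR^m$ be the indicator vector of $i=0$ minus that of $j=0$. Put $\zeta_\pm:=\max(\pm\psi,0)$. These two vectors are distinct and have the same image under $\pi$. Their zero sets are configurations of full rank. They define the varieties $V_\pm\times V'$, where $V_+$ and $V_-$ are cones over $\PP^{a-1}\times\PP^b$ and $\PP^a\times\PP^{b-1}$. They are not pyramids, since each of their points lies in a parallelogram.

We have $\kappa(V_\pm)\le2b+2$. So if $2b+2\le\max(N,2c)$, then $\kappa(V_\pm\times V')=\kappa(V)$. In that case both $\zeta_\pm$ lie in $W$, and $B$ is not untangled.

The inequality fails only for the formats $2\times q\times q$. There the hyperdeterminant is the discriminant of the binary form $\det(s_1M_1+s_2M_2)$ \cite[Section 14.4]{GKZ}. Its restriction to diagonal matrices $M_1,M_2$, with entries $\alpha_i,\beta_i$, is
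\[ \prod_{i<j}(\alpha_i\beta_j-\alpha_j\beta_i)^2. \]
This restriction is non-zero, so it is an initial form. For $q\ge3$ it defines a reducible subvariety of the torus, and by Theorem~\ref{thm:disc}(1), $X^0$ is not faithful.
\end{proof}

\begin{thebibliography}{GRW17}

\bibitem[Ber90]{Ber} V.~G. Berkovich. \emph{Spectral theory and analytic geometry over non-Archimedean fields}. American Mathematical Society, 1990.

\bibitem[CC07]{CC} R.~Curran and E.~Cattani. Restriction of $A$-discriminants and dual defect toric varieties. \emph{J. Symbolic Comput.} 42, 2007.

\bibitem[CD21]{CD} E.~Cattani and A.~Dickenstein. Non-splitting flags, iterated circuits, $\underline\sigma$-matrices and Cayley configurations. arXiv:2105.00302.

\bibitem[CHW14]{CHW} M.~A. Cueto, M.~H\"abich, and A.~Werner. Faithful tropicalization of the Grassmannian of planes. \emph{Math. Ann.} 360, 2014.

\bibitem[CL23]{CL} D.~Corey and D.~Luber. The Grassmannian of $3$-planes in $\mathbb C^8$ is sch\"on. \emph{Algebr. Comb.} 6, 2023. arXiv:2206.14993.

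\bibitem[Cor21]{Cor} D.~Corey. Initial degenerations of Grassmannians. \emph{Selecta Math.} 27, 2021.

\bibitem[DFS07]{DFS} A.~Dickenstein, E.~M. Feichtner, and B.~Sturmfels. Tropical discriminants. \emph{J. Amer. Math. Soc.} 20, 2007.

\bibitem[DP16]{DP} J.~Draisma and E.~Postinghel. Faithful tropicalisation and torus actions. \emph{Manuscripta Math.} 149, 2016. Statements are cited from arXiv:1404.4715.

\bibitem[GKZ94]{GKZ} I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky. \emph{Discriminants, resultants, and multidimensional determinants}. Birkh\"auser, 1994.

\bibitem[GRW16]{GRW16} W.~Gubler, J.~Rabinoff, and A.~Werner. Skeletons and tropicalizations. \emph{Adv. Math.} 294, 2016.

\bibitem[GRW17]{GRW17} W.~Gubler, J.~Rabinoff, and A.~Werner. Tropical skeletons. \emph{Ann. Inst. Fourier} 67, 2017.

\bibitem[Huh14]{Huh} J.~Huh. Varieties with maximum likelihood degree one. \emph{J. Algebr. Stat.} 5, 2014.

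\bibitem[Kap91]{Kap} M.~M. Kapranov. A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map. \emph{Math. Ann.} 290, 1991.

\bibitem[Kut16]{Kut} M.~B. Kutler. Faithful tropicalization of hypertoric varieties. arXiv:1604.08271.

\bibitem[MS15]{MS} D.~Maclagan and B.~Sturmfels. \emph{Introduction to tropical geometry}. American Mathematical Society, 2015.

\bibitem[OR13]{OR} B.~Osserman and J.~Rabinoff. Lifting nonproper tropical intersections. In \emph{Tropical and non-Archimedean geometry}, Contemp. Math. 605, 2013.

\bibitem[OSV00]{OSV} J.~Oxley, C.~Semple, and D.~Vertigan. Generalized $\Delta$--$Y$ exchange and $k$-regular matroids. \emph{J. Combin. Theory Ser. B} 79, 2000.

\bibitem[Sch21]{Sch} N.~Schock. Quasilinear tropical compactifications. arXiv:2112.02062.

\end{thebibliography}

\end{document}
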